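\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\UU{\mathcal{U}}
\def\EE{\mathcal{E}}
\def\s{\mathfrak{s}}
\def\eps{\varepsilon}
\def\can{\xi_{\mathrm{can}}}
\def\HFa{\widehat{\operatorname{HF}}}
\def\HFKa{\widehat{\operatorname{HFK}}}
\def\HMa{\widehat{\operatorname{HM}}}
\def\HF{\operatorname{HF}}
\def\CFK{\operatorname{CFK}}
\def\PD{\operatorname{PD}}
\def\slk{\operatorname{sl}}

\begin{document}

\title{Floer simple knots in links of rational surface singularities}
\author{Claude}
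\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the link of a rational surface singularity, and let $K_v\subset Y$ be the link of a curve germ transverse to an exceptional curve $v$. Suppose that the resolution graph stays rational when the weight of $v$ is raised by one. We prove that $K_v$ is the only Floer simple knot in its homology class. The graph may have any number of nodes, and there is no bound on the genus. As an application, every algebraic knot is determined, among knots in L-space homology spheres, by one surgery above its last cabling slope together with the homology class of the dual knot, apart from one borderline slope.
\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ in an L-space $Y$ is \emph{Floer simple} if $\HFKa(Y,K)$ has rank $|H_1(Y)|$. Such knots arise as the duals of L-space surgeries. The surgery formula of Ozsv\'ath and Szab\'o \cite{OSzRational}, and its refinement by Hedden and Levine \cite{HL}, show that the Floer homology of a Floer simple knot, of its surgeries, and of their dual knots depends only on the homology class of the knot. One would like to know when the homology class determines the knot itself. Hedden \cite{Hed}, Rasmussen \cite{Ras}, and Baker--Grigsby--Hedden \cite{BGH} conjectured that in a lens space it always does. This would imply the Berge conjecture.

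The homological side of the question is well understood. Floer simple knots minimize rational genus in their homology classes \cite{NW}, and Greene \cite{Gre} showed that the dual of any lens space surgery on a knot in $S^3$ is homologous to the dual of a Berge knot. Less is known about the geometric side. The cores of Heegaard solid tori are recognized by their genus. Baker \cite{BakSmall} treated knots in lens spaces of rational genus at most about $1/4$, and Schmalian and Sivek \cite{SS} have studied lens space surgeries on knots of small genus. On the other hand, Greene and Ni \cite{GN} showed that genus minimizers need not be unique.

In this paper we prove a uniqueness theorem that applies to the links of rational surface singularities. These L-spaces include the spherical space forms, suitably oriented, and graph manifolds with arbitrarily many JSJ pieces.

\subsection{Statement of the theorem}

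A \emph{rational graph} is the dual graph of a good resolution of a rational surface singularity (or of a smooth point). It is a negative definite plumbing tree of spheres. It is \emph{minimal} if all weights are at most $-2$. We write $Y(\Gamma)$ for the boundary of the plumbing. For a vertex $v$, let $K_v\subset Y(\Gamma)$ be a circle fiber over the sphere $v$. Equivalently, $K_v$ is the link of a \emph{curvette}, a smooth curve germ transverse to $v$ at a generic point. Let $\Gamma_v$ be obtained from $\Gamma$ by raising the weight of $v$ by one.

Two knots in $Y$ are \emph{equivalent} if an orientation-preserving diffeomorphism of $Y$ takes one to the other. Floer homology has coefficients in $\F=\Z/2\Z$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a minimal rational graph, and let $v$ be a vertex such that $\Gamma_v$ is a rational graph. Then $K_v$ is Floer simple, and every Floer simple knot in $Y(\Gamma)$ that is homologous to $K_v$ is equivalent to $K_v$.
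\end{theorem}

\begin{example}
Write $-a_w$ for the weight of a vertex $w$ and $\delta_w$ for its valence. If $a_w\ge\delta_w+2$ for all $w$, then every vertex satisfies the hypothesis. In these manifolds, every regular or singular fiber of every JSJ piece is the unique Floer simple knot in its class. If $\Gamma$ is linear, the hypothesis says that $ab<p$, where $p=|H_1(Y(\Gamma))|$ and $a,b$ are the determinants of the two sides of $\Gamma\smallsetminus v$.
\end{example}

The theorem has two consequences whose conclusions do not involve knot Floer homology. The first concerns the uniqueness of genus minimizers of small genus, a question raised for lens spaces in \cite{Ras, GN}.

\begin{corollary}\label{cor:genus}
Let $\Gamma$ and $v$ be as above, and let $d$ be the order of $K_v$ in homology. Suppose that $K$ is homologous to $K_v$ and that $dK$ bounds a connected rational Seifert surface $F$ with $-\chi(F)<d$. Then $K$ is equivalent to $K_v$.
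\end{corollary}

The second concerns algebraic knots in $S^3$. Such a knot is an iterated torus knot. If its last cabling operation has parameters $(a,b)$, we call $ab$ its \emph{last cabling slope}.

\begin{corollary}\label{cor:alg}
Let $K_0\subset S^3$ be a nontrivial algebraic knot, and let $r\in\Q$ exceed its last cabling slope. Let $K$ be a knot in an L-space homology sphere $S$, with $r\ne 2g(K)-1$. Suppose there is an orientation-preserving diffeomorphism $S_r(K)\to S^3_r(K_0)$ that matches the homology classes of the dual knots up to sign. Then $(S,K)\cong(S^3,K_0)$.
\end{corollary}

The proof of Theorem \ref{thm:main} goes as follows. The surgery formula shows that a competitor $K$ is fibered and that a certain surgery on it is an L-space. A convex surface argument shows that $K$ supports the Milnor fillable contact structure. We then attach the trace of the surgery to the resolution, using an almost complex structure for which the pages of $K$ are holomorphic. Seiberg--Witten theory provides an exceptional sphere. The pages act as a barrier, and force this sphere to cross $Y$ along $K$. The part of the sphere inside the resolution is a ribbon concordance from $K_v$ to $K$, and such a concordance must be trivial.

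Several of these ideas come from earlier work. Hedden and Watson \cite{HW} used the survival of an extremal generator to recognize a monodromy, and Hedden and Plamenevskaya \cite{HP} developed the rational version of the contact class that we need. The rigidity of ribbon concordances between fibered knots is due to Gordon \cite{Gor}; Baker \cite{BakConc} applied it to tight fibered knots. Our handle is a form of Gay's \cite{Gay}, and making the pages holomorphic goes back, in this generality, to Wendl \cite{Wen}. The contact-geometric input, Proposition \ref{prop:contact}, follows for star-shaped graphs with at most three legs from the classifications in \cite{Hon, Wu, Ghi}. We prove it in the generality we need by the methods of those papers, together with a vanishing argument in the style of Lisca and Stipsicz \cite{LS}.

\subsection{Future directions}

Theorem \ref{thm:main} falls short of the conjecture of \cite{Hed, Ras, BGH}, and it does not prove the Berge conjecture: none of the knots $K_v$ is hyperbolic. There are two obstacles. If $\Gamma_v$ is not negative definite, then the handle used below cannot be attached. For other homology classes, the contact structure supported by $K$ need not be Milnor fillable. The filling then no longer retracts to holomorphic curves, and the exceptional sphere does not give a concordance. It would be very interesting to overcome the second obstacle, even for lens spaces.

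\subsection*{Organization}
Section \ref{sec:prelim} collects facts about rational graphs, Floer simple knots, and ribbon concordance. Section \ref{sec:contact} identifies the contact structure. Section \ref{sec:model} constructs the almost complex structure on the trace, and Section \ref{sec:sphere} finds the exceptional sphere. Section \ref{sec:proof} assembles the proofs.

\section{Preliminaries}\label{sec:prelim}

We describe a framing of a knot $K$ in a rational homology sphere by the rational linking number of $K$ with its pushoff. The framings form a coset of $\Z$ in $\Q$ that depends only on $[K]$.

We call $K$ \emph{fibered} if its exterior fibers over the circle, with connected fiber $F$. The meridian then has degree $d$, the order of $[K]$. This rational open book supports a contact structure $\xi_K$, unique up to isotopy \cite{BEV}. The binding is transverse, with rational self-linking number $\slk(K)=-\chi(F)/d$ \cite{BE}.

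\subsection{Rational graphs}

We use two standard facts.
\begin{enumerate}
\item[(R1)] Rationality is preserved by blowing up, by lowering weights, and by passing to connected subgraphs \cite{Lau}.
\item[(R2)] If $\Gamma$ is rational, then $Y(\Gamma)$ is an L-space \cite{Nem}.
\end{enumerate}

Let $\Gamma$ be minimal. Fix a singularity $(X,o)\subset(\C^N,0)$ with this graph. Let $\varrho$ be the pullback of the squared norm to the minimal resolution, and let $P=\{\varrho\le c\}$ for small $c$. Then $P$ is the plumbing, and $\varrho$ is strictly plurisubharmonic without critical points away from the exceptional divisor $\EE$. The complex tangencies on $\partial P=Y(\Gamma)$ form the canonical contact structure $\can$.

Let $v^*\in H_2(P,\partial P)\subset H_2(P;\Q)$ be the class of a curvette at $v$. Thus $v^*\cdot v=1$, and $v^*\cdot w=0$ for the other vertices $w$. Set
\[
\eps=-(v^*)^2=\frac{|\det(\Gamma\smallsetminus v)|}{|\det\Gamma|}.
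\]
The fiber framing of $K_v$ is $\eps$. Surgery on $K_v$ with framing $\eps$ gives the connected sum of the manifolds associated with the components of $\Gamma\smallsetminus v$. Surgery with framing $\eps-1$ gives $Y(\Gamma_v)$. The graph $\Gamma_v$ is negative definite if and only if $\eps<1$.

\begin{lemma}\label{lem:milnor}
The knot $K_v$ is fibered and supports $\can$.
\end{lemma}

\begin{proof}
The divisor class group of a rational singularity is $H_1(Y(\Gamma))$ \cite{Lip}. So there is a function $g$ on $(X,o)$ whose divisor is $d$ times the curvette. The root $g^{1/d}$ is defined on a cyclic cover, unbranched away from $o$, where it has an isolated critical point. By \cite[Theorem 3.9]{CNP}, its Milnor open book supports the lifted contact structure. The adapted contact form constructed there is $-d^c\varrho$ multiplied by a function of $|g|$. It therefore descends to $Y(\Gamma)$.
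\end{proof}

\subsection{Floer simple knots}

We use the following results.
\begin{enumerate}
\item[(F1)] \cite{RR} Suppose that a knot exterior has at least two L-space filling slopes. Then these slopes form an interval that avoids the rational longitude. Its interior consists of the slopes whose core is Floer simple.
\item[(F2)] \cite[Section 2]{NW} If $F$ is a minimal genus rational Seifert surface for a knot of order $d$, then the extremal Alexander gradings in $\HFKa$ are $\pm(d-\chi(F))/2d$. If the exterior is irreducible, the knot is fibered if and only if the top group has rank one.
\item[(F3)] \cite[Theorem 1]{HP} If $K$ is fibered, the contact invariant $c(\xi_K)\in\HFa(-Y)$ is the image of the generator of the lowest level of the filtration induced by $K$.
\end{enumerate}

\begin{lemma}\label{lem:transfer}
Let $K_0$ and $K_1$ be homologous Floer simple knots with irreducible exteriors in an L-space $Y$, and suppose $K_0$ is fibered.
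\begin{enumerate}
\item $K_1$ is fibered, and the two fibers have the same Euler characteristic.
\item $\xi_{K_0}$ and $\xi_{K_1}$ have nonzero contact invariants and the same spin$^c$ structure.
\item For each nonzero framing, surgery on $K_0$ gives an L-space if and only if surgery on $K_1$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
For each spin$^c$ structure $\s$, the complex $\CFK^\infty(Y,K_i,\s)$ has one generator $x_\s$ over $\F[U,U^{-1}]$. Its two Maslov gradings are the correction terms $d(Y,\s)$ and $d(Y,\s+\PD[K_i])$. By \cite[Section 2.3]{HL}, its Alexander grading is half their difference, which does not depend on $i$. Statements (1) and (2) now follow from (F2) and (F3). The flip maps are isomorphisms between complexes of rank one, and so are determined by the gradings. Hence the mapping cones of \cite{OSzRational, HL} for $K_0$ and $K_1$ are isomorphic, which gives (3).
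\end{proof}

The next lemma was proved for primitive knots in \cite{Ras}.

\begin{lemma}\label{lem:small}
Let $K$ be a knot of order $d$ in an L-space. If $dK$ bounds a connected rational Seifert surface $F$ with $-\chi(F)<d$, then $K$ is Floer simple.
\end{lemma}

\begin{proof}
By (F2), all Alexander gradings lie in $(-1,1)$. In a given spin$^c$ structure, $\HFKa$ is therefore $H_+\oplus H_-$, where the two summands lie in gradings that differ by one. In a reduced complex, the vertical and horizontal differentials are maps $\partial_v\colon H_+\to H_-$ and $\partial_h\colon H_-\to H_+$. Each has homology of rank one, so they have the same rank $n$, and $\dim(H_+\oplus H_-)=2n+1$. The part of $\partial^2=0$ that lowers both filtrations by one gives $\partial_h\partial_v=0$ and $\partial_v\partial_h=0$. Hence $\dim H_\pm\ge 2n$, and so $n=0$.
\end{proof}

\subsection{Ribbon concordance}

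A \emph{ribbon concordance} from $K_0$ to $K_1$ is an annulus in $Y\times[0,1]$, from $K_0\times\{0\}$ to $K_1\times\{1\}$, on which the height function is Morse with no local maxima. The following is Gordon's argument \cite{Gor}.

\begin{lemma}\label{lem:ribbon}
Suppose there is a ribbon concordance from $K_0$ to $K_1$ in a rational homology sphere $Y$. If both knots are fibered and their fibers satisfy $\chi(F_0)=\chi(F_1)$, then the knots are equivalent.
\end{lemma}

\begin{proof}
Let $M_i$ and $V$ be the exteriors of the knots and of the annulus. The inclusions $M_i\to V$ are homology isomorphisms, and $V$ is built from $M_0$ with equally many $1$- and $2$-handles. Hence $\pi_1M_1\to\pi_1V$ is surjective and $\pi_1M_0\to\pi_1V$ is injective \cite{Gor, DLVW}.

Let $\tilde V$ be the infinite cyclic cover. The rational chain complex of $(\tilde V,\tilde M_0)$ is given by a square matrix over $\Q[t^{\pm1}]$ that is invertible at $t=1$. So $H_2(\tilde V;\Q)=0$, and $H_1(F_0;\Q)\to H_1(\tilde V;\Q)$ is injective. The map $\pi_1F_1\to\pi_1\tilde V$ is surjective, and $b_1(F_0)=b_1(F_1)$. It is therefore an isomorphism on rational $H_1$, and it is onto on rational $H_2$. By Stallings's theorem \cite{Sta}, its kernel lies in every term of the rational lower central series of the free group $\pi_1F_1$. So it is injective, and $\pi_1M_1\cong\pi_1V$.

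We obtain an injection $\pi_1M_0\to\pi_1M_1$. It identifies the peripheral subgroups, preserving meridians and orientations. If the $F_i$ are disks, both exteriors are solid tori and we are done. Otherwise, by Waldhausen's theorem \cite{Wal}, the injection is induced by a covering map that is a homeomorphism on the boundary. Such a covering has degree one, and it extends over $Y$.
\end{proof}

\section{Contact structures on the link}\label{sec:contact}

The goal of this section is the following statement.

\begin{proposition}\label{prop:contact}
Let $\Gamma$ be a minimal rational graph. Suppose that two contact structures on $Y(\Gamma)$ have nonzero contact invariants and the same spin$^c$ structure. Then they are related by an orientation-preserving diffeomorphism that acts trivially on homology.
\end{proposition}

\subsection{A bound on twisting}

Twisting numbers of Legendrian fibers are measured relative to the fiber framing.

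\begin{lemma}\label{lem:tw}
Let $\Gamma$ be any rational graph and $v$ any vertex. If $c(\xi)\neq0$, then no Legendrian representative of $K_v$ in $(Y(\Gamma),\xi)$ has twisting number $0$.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the components of $\Gamma\smallsetminus v$, and let $w_i\in\Gamma_i$ be the neighbors of $v$. We first show that $K_{w_i}\subset Y(\Gamma_i)$ is Floer simple. Let $n\gg0$, and measure surgery coefficients relative to the fiber framing.

The $(-n)$-surgery corresponds to $\Gamma_i\cup v$, with the weight of $v$ lowered to $-n$. The $(+n)$-surgery corresponds to $\Gamma_i$, with the weight of $w_i$ lowered by one and a chain of $n-1$ vertices of weight $-2$ attached to $w_i$. This is a subgraph of an $n$-fold blowup of $\Gamma_i$. Both surgeries are L-spaces by (R1) and (R2), so $K_{w_i}$ is Floer simple by (F1).

The connected sum of the knots $K_{w_i}$ is then Floer simple, so its large surgeries are L-spaces. These are the manifolds $Y_m$ obtained from $\Gamma$ by raising the weight of $v$ by $m\gg 0$.

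Now suppose that $K_v$ has a representative with twisting number $0$. Legendrian surgery on $m$ Legendrian pushoffs gives a Stein cobordism from $(Y(\Gamma),\xi)$ to some $(Y_m,\xi_m)$. The sum of the $m$ handles is a rational class of square $m^2\eps-m$, so $b^+>0$ for large $m$. The induced map $\HF^+(-Y_m)\to\HF^+(-Y(\Gamma))$ takes $c^+(\xi_m)$ to $c^+(\xi)$ \cite{OSzContact}. The corresponding map on $\HF^\infty$ vanishes, because $b^+>0$ \cite{OSz4}. Since $Y_m$ is an L-space, every class in $\HF^+(-Y_m)$ comes from $\HF^\infty$. So $c^+(\xi)=0$. Since $Y(\Gamma)$ is an L-space, $c(\xi)=0$.
\end{proof}

\subsection{Convex tori}

We use the standard facts about convex surfaces and bypasses from \cite{Hon}.

\begin{proof}[Proof of Proposition \ref{prop:contact}]
If $\Gamma$ has one vertex, this is the classification of tight contact structures on lens spaces \cite{Hon}. Assume otherwise.

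The plumbing tori $T_e$, one for each edge, cut $Y(\Gamma)$ into pieces $Q_v=\Sigma_v\times S^1$. Here $\Sigma_v$ is a sphere with $\delta_v$ holes. Let $f_v$ be the oriented fiber of $Q_v$. If $e=vw$, then $f_v$ and $f_w$ form a basis of $H_1(T_e)$. In $H_1(Q_v)$ we have $\sum_{w\sim v}f_w=a_vf_v$. Let $\xi$ be a contact structure with $c(\xi)\ne0$. In particular, $\xi$ is tight.

\emph{Step 1: choosing the tori.} Every primitive class $xf_v+yf_w$ with $x,y\ge0$ is the fiber of a vertex in a blowup of $\Gamma$, and its torus framing is the fiber framing. By Lemma \ref{lem:tw}, it cannot be the class of a Legendrian divide on a convex torus isotopic to $T_e$. So the dividing set of such a torus, oriented coherently, has class
\[
2(xf_v-yf_w),\qquad x,y\ge1.
\]
A ruling curve in the class $f_v$ has twisting number $-y$.

Isotope the tori $T_e$ to disjoint convex tori that minimize the sum of all the numbers $x+y$. We use invariant neighborhoods of these tori, so that we may choose different rulings on their two sides.

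If $y\ge2$, then there is no bypass in $Q_v$ along a ruling curve in the class $f_v$. Indeed, attaching one would either reduce the number of dividing curves, or replace the slope $x/y$ by one of its two Farey parents. Either change lowers $x+y$.

\emph{Step 2: cutting to solid tori.} Consider a convex vertical annulus in $Q_v$ that joins ruling curves on two different boundary tori. Suppose it has a boundary-parallel dividing arc. By Step 1, such arcs occur only at ends where $y=1$. Counting endpoints then shows that $y=1$ at both ends and that no arc crosses the annulus. The core of the annulus can then be Legendrian realized with twisting number $0$, contradicting Lemma \ref{lem:tw}.

So all dividing arcs cross the annulus. In particular, $y$ has the same value $n_v$ on all boundary tori of $Q_v$. On $T_{vw}$ we have $(x,y)=(n_w,n_v)$.

Cut $Q_v$ along $\delta_v-1$ such annuli, which join one boundary torus to each of the others, and round the edges. The result is a solid torus with longitude $f_v$ and meridian $\mu=a_vf_v-\sum_{w\sim v}f_w$. Its dividing set has class $2(k_vf_v-n_v\mu)$, where
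\begin{equation}\label{eq:k}
k_v=a_vn_v-\sum_{w\sim v}n_w+\delta_v-1.
\end{equation}
The first two terms come from adding the classes $n_vf_w-n_wf_v$ over the boundary tori. Each annulus contributes a further $+1$, by edge rounding.

\emph{Step 3: all $n_v$ equal $1$.} If $k_v=0$, the solid torus is overtwisted. Otherwise, it contains a Legendrian core with twisting number $-j$ for each integer $j\ge n_v/k_v$. By Lemma \ref{lem:tw}, we must have $k_v\ge1$.

Suppose that $n_v\ge2$ and $k_v\ge2$. Then we may take $j<n_v$. A vertical annulus from that core to a ruling curve on $\partial Q_v$ gives a bypass, by the imbalance principle. This contradicts Step 1. So $k_v=1$ whenever $n_v\ge2$.

Let $z=\sum_v(n_v-1)v\in H_2(P)$. Equation \eqref{eq:k} can be written as
\[
z\cdot v=a_v-2-(k_v-1).
\]
Hence $z\cdot v=a_v-2\ge0$ for each $v$ in the support of $z$, and so $z^2\ge0$. Since $\Gamma$ is negative definite, $z=0$. Thus $n_v=1$ and $k_v=a_v-1$ for all $v$.

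\emph{Step 4: counting.} Let $G$ be the group of diffeomorphisms generated by isotopies and by Dehn twists along the tori $T_e$. Each $T_e$ has two dividing curves in the class $f_v-f_w$, and after an isotopy we may assume that they and the signs of the complementary regions are standard. Each vertical annulus has two dividing arcs, which cross it. We make these standard by a twist in the direction $f_v$ along the torus that meets only that annulus.

By Giroux flexibility, $\xi$ is now standard outside the solid tori. The solid torus at $v$ has two dividing curves in the class $(a_v-1)f_v-\mu$, so it carries $a_v-1$ tight contact structures \cite[Theorem 2.3]{Hon}. Hence there are at most $\prod_v(a_v-1)$ orbits of $G$ on contact structures with nonzero invariant.

The group $G$ acts trivially on homology, since the tori separate. It also preserves a nonsingular vector field up to homotopy: take $f_v$ on $Q_v$, and interpolate linearly near the tori. So $G$ acts trivially on spin$^c$ structures.

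Finally, the Legendrian realizations of the plumbing diagram give $\prod_v(a_v-1)$ Stein structures on $P$, with distinct Chern classes. Their contact invariants are nonzero and pairwise distinct \cite{Pla}. Since $Y(\Gamma)$ is an L-space, their boundaries have distinct spin$^c$ structures. So they represent all the orbits, and each orbit is determined by its spin$^c$ structure.
\end{proof}

\section{A holomorphic model for the trace}\label{sec:model}

In this section and the next, we prove the following.

\begin{proposition}\label{prop:conc}
Let $\Gamma$ be a minimal rational graph and $v$ a vertex with $\eps<1$. Let $K\subset Y=Y(\Gamma)$ be a fibered knot that supports $\can$. Suppose that $K$ is homologous to $K_v$, that their fibers have the same Euler characteristic, and that surgery on $K$ with framing $\eps-1$ gives an L-space $Y'$. Then there is a ribbon concordance from a knot equivalent to $K_v$ to a knot equivalent to $K$.
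\end{proposition}

We write $d^cg=dg\circ J$. A function $g$ is \emph{strictly plurisubharmonic} if $-dd^cg$ tames $J$. We will use the following observation twice.
\begin{itemize}
\item[($*$)] On a compact set, suppose that the quadratic form $q$ is nonnegative and that $q'$ is positive definite on the kernel of $q$. Then $q+\eta q'$ is positive definite for small $\eta>0$.
\end{itemize}

\subsection{Making the pages holomorphic}

Let $\theta\colon M\to S^1$ be the fibration of the exterior of $K$. Let $d$ be the order of $K$, and put $k=d(1-\eps)$, a positive integer. Then $\theta$ has degree $d$ on the meridian and degree $-k$ on the longitude with framing $\eps-1$.

On $\C^2$, with coordinates $(u,w)$, consider the function $f=u^kw^d$. Identify a collar of $\partial M$ with $\{|f|=1,\ 1\le|u|<2\}$, so that $\partial M=\{|u|=1\}$ and $\theta=\arg f$. We arrange that the circles on which $u$ is constant are meridians. We also arrange that the circles on which $w$ is constant, oriented by decreasing $\arg u$, are longitudes with framing $\eps-1$. Define
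\[
\UU=(\R\times M)\cup\{(u,w):|u|<2\},
\]
where $(\rho,(u,w))$ in $\R\times{}$collar is glued to $(u,e^{\rho/d}w)$. The function $f$ extends to $\UU$ as $e^{\rho+i\theta}$. Let $D=\{u=0\}$, and let $M^\circ\subset M$ be the complement of $\{|u|<3/2\}$.

Choose complex structures on the fibers of $\theta$, and a vector field $R$ on $M$ with $d\theta(R)=1$. On the collar, we take the complex structures given by $u$, and we let $R$ rotate $w$. Setting $J\partial_\rho=R$ extends the standard complex structure to an almost complex structure $J$ on $\UU$. The map $f\colon\UU\to\C$ is $J$-holomorphic.

Next, for each small $\eta>0$, we choose a positive, $\R$-invariant function $h$ on $\UU\smallsetminus D$ with the following properties:
\begin{itemize}
\item $h$ is strictly subharmonic on the fibers of $f$ over $\C\smallsetminus\{0\}$.
\item For $|u|\le3/2$, $h$ is a decreasing function of $|u|$. It equals $1$ at $|u|=1$, and it is affine in $|u|^{-2}$ for $|u|\le1$.
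\item On $M^\circ$, we have $h=\eta h_0$, where $h_0$ does not depend on $\eta$.
\end{itemize}
To construct it, start with any positive function on $M$ that is strictly subharmonic on each fiber. Let $h_0$ be its regularized maximum with a large multiple of $|u|^{-2}-\frac13$. Then compose $h_0$ with a suitable convex increasing function.

Set
\[
\varphi=|f|^{2/d}+h,\qquad Y_1=\{\varphi=1\},\qquad \UU_+=\{\varphi\ge1\}\cup D.
\]
The function $\varphi$ is smooth, and it is proper and has no critical points on $\UU_+\smallsetminus D$. The hypersurface $Y_1$ is the union of a graph over the interior of $M$ and the circle $\{|u|=1,\ w=0\}$. So it is identified with $Y$, and this circle is identified with $K$.

\begin{lemma}\label{lem:convex}
If $\eta$ is small, then $\varphi$ is strictly plurisubharmonic on the part of $\UU_+\smallsetminus D$ where $|f|^{2/d}\le3$. The complex tangencies on $Y_1$ form a contact structure supported by the open book of $K$.
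\end{lemma}

\begin{proof}
For $0<|u|\le3/2$, the function $|f|^{2/d}=|w|^2|u|^{2k/d}$ is plurisubharmonic, and strictly so in the $w$ direction. The function $h$ is strictly subharmonic in $u$. So $\varphi$ is strictly plurisubharmonic there. Over $M^\circ$, the region in question lies in the compact set $\frac12\le|f|^{2/d}\le3$. The Levi form of $|f|^{2/d}$ is nonnegative there, and its kernel is the tangent plane to the fiber of $f$. Now apply ($*$).

The form $-d^c\varphi$ is positive on $K$. A page of $Y_1$ is mapped by $f$ into a ray, so $dd^c|f|^{2/d}$ vanishes on it. It remains to see that $-dd^ch$ is positive on the page. For $|u|\le3/2$, this holds because the page projects to the $u$-plane by a local diffeomorphism. Over $M^\circ$, the form is $\eta$ times a fixed $\R$-invariant form that is positive on the fibers, and the page is a graph of slope $O(\eta)$ over a fiber.
\end{proof}

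\subsection{Gluing in the resolution}

Since $K$ supports $\can$, the contact manifolds $Y_1$ and $\partial P$ are identified, compatibly with their identifications with $Y$. Join $P$ to $\UU_+$ by a collar $Y\times[0,1]$, and let $P^+$ be the union of $P$ and this collar.

We extend $J$ over the collar as follows. By Gray's theorem, we may choose the product structures near the two ends so that the complex tangencies of all nearby level sets of $\varrho$ and $\varphi$ are the same plane field $\can$. The complex structures that preserve this plane field, and induce the given orientations on it and on the quotient, form a contractible space at each point. So $J$ extends, in such a way that every level of the collar is strictly $J$-convex.

After composing the height function with a sufficiently convex function, we obtain a function $\Phi$ on $P^+\cup(\UU_+\smallsetminus D)$ with these properties:
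\begin{itemize}
\item $\Phi$ equals $\varphi$ on $\UU_+\smallsetminus D$, and it is an increasing affine function of $\varrho$ on $P$.
\item $\Phi$ is proper and has no critical points away from $\EE$.
\item $\Phi$ is strictly plurisubharmonic on $P^+\smallsetminus\EE$, as well as on the region in Lemma \ref{lem:convex}.
\end{itemize}

\subsection{The outer boundary and the symplectic form}

Let $\kappa(u)$ be a smooth radial function that equals $\frac{2k}{d}\log|u|$ for $|u|\ge\frac14$ and is strictly subharmonic for $|u|<\frac14$. This is where we use $k>0$. Define $\Psi$ on $\UU$ by
\[
\Psi=|w|^2e^{\kappa(u)}\ \text{ for }|u|<2,\qquad \Psi=|f|^{2/d}\ \text{ on $\R\times M$.}
\]
Then $\Psi$ is smooth and plurisubharmonic, and $\Psi\ge|f|^{2/d}$. Where $w\ne0$ and $|u|<\frac14$, it is strictly plurisubharmonic. At the other points where $\Psi\neq0$, the kernel of its Levi form is the tangent plane to the fiber of $f$.

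Let $\tilde h$ be a smooth function on $\UU$ that equals $h$ away from $\{|u|<\frac18\}$. By ($*$), for small $\eta'>0$ the function $\Psi'=\Psi+\eta'\tilde h$ is strictly plurisubharmonic on $\{1\le\Psi\le3\}$. Put
\[
W=P^+\cup\big(\UU_+\cap\{\Psi'\le2\}\big).
\]
Topologically, $W$ is $P^+$ with a $2$-handle attached along $K$, with framing $\eps-1$. The core of the handle is $\Delta=\{w=0,\ |u|\le1\}$, the cocore is $D\cap W$, and $\partial W=Y'$.

Define a closed $2$-form $\omega$ on $W$ in three pieces:
\begin{itemize}
\item On $P$, take a K\"ahler form that equals $-dd^c\Phi$ near $\partial P$. One exists because the resolution is projective over $X$.
\item On $\{|u|\le\frac12\}$, take $-dd^c\Psi+u^*\sigma$. Here $\sigma$ is a positive area form on the disk that equals $-dd^ch$ near $|u|=\frac12$.
\item Everywhere else, take $-dd^c\Phi$.
\end{itemize}
These pieces agree on the overlaps, and $\omega$ tames $J$.

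\section{The exceptional sphere}\label{sec:sphere}

\subsection{The homology class}

Since $[K]=[K_v]$, the knot $K$ bounds a relative class in $P^+$ equal to $v^*$. Let $A\in H_2(W)$ be obtained by capping this class off with $\Delta$. Then $H_2(W)=H_2(P)\oplus\Z A$.

\begin{lemma}\label{lem:class}
We have $A\cdot D=1$, $A\cdot w=v^*\cdot w$ for every vertex $w$, $A^2=-1$, and $c_1(A)=1$. The manifold $W$ is negative definite, with $b_1(W)=0$.
\end{lemma}

\begin{proof}
The first two statements are immediate, and $A^2=(v^*)^2+(\eps-1)=-1$. So the intersection form is that of a blowup of $\Gamma_v$, which is negative definite.

Let $L\subset Y$ be a transverse knot with framing $t$. Its tangent vector and its framing trivialize $TW$ along $L$ as a complex bundle. If $L$ bounds the class $v^*$ in $P^+$, then the relative Chern number of that class is
\[
c_1(P)\cdot v^*+t-\slk(L).
\]
For $L=K_v$ and $t=\eps$, this number is $1$, because $v^*$ is represented by a holomorphic disk that induces this framing. By Lemma \ref{lem:milnor} and the hypothesis on Euler characteristics, $\slk(K)=\slk(K_v)$. So for $L=K$ and $t=\eps-1$, the number is $0$. The disk $\Delta$ contributes $1$.
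\end{proof}

\subsection{Existence}

\begin{lemma}\label{lem:exist}
The class $A$ is represented by a closed, possibly reducible, $J$-holomorphic curve in the interior of $W$.
\end{lemma}

\begin{proof}
We first close up $W$. Since $Y'$ is a rational homology sphere, we can write $\omega=d\beta$ on the collar $\{\frac32\le\Psi'\le2\}$. Let $\chi$ be a cutoff function that equals $1$ for $\Psi'\le1.7$ and $0$ for $\Psi'\ge1.9$. Let $g$ be a convex function that vanishes on $(-\infty,\frac32]$, is strictly increasing after that, and has slope $1$ near $2$. On the collar, replace $\omega$ by
\[
\omega_T=d(\chi\beta)-T\,dd^c(g\circ\Psi').
\]
For large $T$, this form tames $J$. It is cohomologous to $\omega$, and it equals $-T\,dd^c\Psi'$ near $\partial W$.

Choose a concave symplectic cap $Z$ for $(Y',-d^c\Psi')$ with $b^+(Z)\ge2$ \cite{EH}. After scaling its form by $T$, we obtain a closed symplectic manifold $(\hat W,\omega_T)$, where $\hat W=W\cup Z$. Extend $J$ to a tame almost complex structure on $\hat W$ that does not depend on $T$. Also fix a compatible almost complex structure $J'$ on a neighborhood of $Z$, independently of $T$.

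By the monotonicity lemma, there is a constant $c_0>0$ such that any closed curve that meets $Z$, and is holomorphic for $J$ or for a structure close to $J'$ near $Z$, has area at least $c_0T$. Fix $T$ with $c_0T>\omega(A)$. Then all such curves in the class $A$ lie in the interior of $W$.

Next we compute a Seiberg--Witten invariant. Let $\s_0$ be the canonical spin$^c$ structure of $\omega_T$, and let $\s_1=\s_0+\PD[A]$. The two structures agree on $Z$. Since $A^2+c_1(A)=0$, their Chern classes have the same square on $W$.

The manifold $Y'$ is an L-space, so $\HMa(Y',\s_0|_{Y'})$ is a single $U$-tower, by the isomorphism between monopole and Heegaard Floer homology \cite{KLT}. Since $b_1(W)=b^+(W)=0$, the relative invariants of $(W,\s_0)$ and $(W,\s_1)$ in this tower are nonzero \cite[Chapter 39]{KM}. They have the same degree, so they are equal over $\F$. Because $b^+(Z)\ge2$ and $H^1(Y')=0$, the composition law \cite[Section 3.5]{KM} gives
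\[
SW(\hat W,\s_1)\equiv SW(\hat W,\s_0)\equiv1\pmod 2.
\]
The second congruence is Taubes's theorem \cite{Tau1}.

By \cite{Tau2}, the class $A$ has a holomorphic representative for a generic compatible almost complex structure, which we may take close to $J'$ near $Z$. Its irreducible components lie in $W$, so they have negative square. By genericity, they are embedded spheres of square $-1$. Distinct ones are disjoint, since $W$ is negative definite. As $A^2=-1$, there is exactly one component, and it has multiplicity one.

Thus $A$ is the class of a symplectic exceptional sphere. Such a class has a possibly reducible representative for every tame almost complex structure \cite[Lemma 3.1]{McD}, and in particular for $J$.
\end{proof}

\subsection{Position}

\begin{lemma}\label{lem:barrier}
Let $C$ be a closed irreducible $J$-holomorphic curve in the interior of $W$ that is not contained in $\EE$. Then $\Psi\le1$ on $C\cap\UU_+$. The projection $u\colon C\cap\{|u|<1\}\to\{|u|<1\}$ is proper, and its degree is $C\cdot D\ge1$.
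\end{lemma}

\begin{proof}
On $Y_1$ we have $\Psi=1-h<1$. So the function that equals $\max(\Psi,1)$ on $\UU_+$ and $1$ on $P^+$ is continuous and subharmonic on $C$. It is therefore constant on $C$. If the constant exceeded $1$, then $C$ would lie in the region where $\Psi'$ is strictly plurisubharmonic, which is impossible. So $\Psi\le1$ on $C\cap\UU_+$.

It follows that $w$ is bounded on $C\cap\{|u|<1\}$, so the projection is a proper holomorphic map, of degree $C\cdot D$. If this degree were zero, then $C$ would miss $D$. The function $\Phi$ would then attain its maximum on $C$ at a point outside $\EE$, where it is strictly plurisubharmonic. This is again impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Consider the curve given by Lemma \ref{lem:exist}. Since $A\cdot D=1$, Lemma \ref{lem:barrier} shows that exactly one of its components, $C$, lies outside $\EE$, and that this component has multiplicity one. Write $A=[C]+z$, where $z$ is a nonnegative combination of the vertices.

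Each vertex satisfies $c_1(w)=2-a_w\le0$, so $c_1(C)\ge1$. The adjunction inequality gives $C^2\ge c_1(C)-2\ge-1$. Since $W$ is negative definite, equality holds, and $C$ is an embedded sphere with $C^2=-1$. Hence
\[
0=A^2-C^2=A\cdot z+C\cdot z.
\]
The first term is nonnegative by Lemma \ref{lem:class}, and the second by positivity of intersections. So both vanish. Then $z^2=A\cdot z-C\cdot z=0$, and so $z=0$.

Thus $[C]=A$. By positivity of intersections, $C$ meets $\EE$ exactly once, transversely, at a point that lies only on $v$. So $C$ is a curvette near $\EE$. For $t_0$ slightly larger than $\min\Phi$, the set $C\cap\{\Phi\le t_0\}$ is a disk, and its boundary is $K_v$ in the level $\{\Phi=t_0\}$.

At the other end, the projection in Lemma \ref{lem:barrier} has degree one. So $C\cap\{|u|<1\}$ is the graph of a holomorphic function $w(u)$. For $s\in[0,1]$, the restriction of $\varphi$ to the graph of $sw(u)$ is
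\[
h(|u|)+s^2|w(u)|^2|u|^{2k/d}.
\]
Near $u=0$, this is strictly decreasing in $|u|$, since $h$ is affine in $|u|^{-2}$. So for large $t_1$, the level $\{\Phi=t_1\}$ cuts a disk off $C$. The boundary of this disk is isotopic, within the level, to the circle $\{w=0\}$. A gradient-like flow tangent to $\{w=0\}$ identifies this level and this circle with $(Y,K)$.

The region $\{t_0\le\Phi\le t_1\}$ in $P^+\cup(\UU_+\smallsetminus D)$ is diffeomorphic to $Y\times[t_0,t_1]$, and $C$ meets it in an annulus. By Lemma \ref{lem:barrier}, this annulus lies where $\Phi$ is strictly plurisubharmonic. After a $C^2$-small perturbation, $\Phi$ restricts to a Morse function on the annulus that is still strictly subharmonic, and so has no local maxima. The annulus is the required ribbon concordance.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
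Since $\Gamma_v$ is negative definite, $0<\eps<1$. By (R1) and (R2), the meridian of $K_v$ and the framings $\eps$ and $\eps-1$ are L-space slopes. The rational longitude, which has linking number $0$, lies between these two framings. By (F1), the meridian is in the interior of the L-space interval. So $K_v$ is Floer simple.

Let $K$ be Floer simple and homologous to $K_v$. The link $Y(\Gamma)$ is irreducible, and $[K]\ne0$ because $\eps\notin\Z$. So both knots have irreducible exteriors. By Lemmas \ref{lem:milnor} and \ref{lem:transfer}:
\begin{itemize}
\item $K$ is fibered, and its fiber has the same Euler characteristic as that of $K_v$;
\item surgery on $K$ with framing $\eps-1$ is an L-space;
\item $\xi_K$ and $\can$ have nonzero invariants and the same spin$^c$ structure.
\end{itemize}
By Proposition \ref{prop:contact}, we may replace $K$ by an equivalent, homologous knot that supports $\can$. Proposition \ref{prop:conc} and Lemma \ref{lem:ribbon} now show that $K$ is equivalent to $K_v$.
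\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
By Lemma \ref{lem:small}, $K$ is Floer simple. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Write $r=p/q$ with $q>0$, and let $N$ be the last cabling slope. Take the minimal embedded resolution of the plane branch whose link is $K_0$. At the point where the strict transform meets the exceptional divisor, the fibers of these two curves have slopes $\infty$ and $N$ on $\partial\nu(K_0)$.

Blow up this point, and then suitable new intersection points, until we reach the exceptional curve $e$ whose fiber is $p-Nq$ times the first fiber plus $q$ times the second. This fiber has slope $r$. Delete $e$ from the graph, and let $\Gamma$ be the component that contains the original resolution graph. Let $v\in\Gamma$ be the vertex adjacent to $e$.

Then $Y(\Gamma)=S^3_r(K_0)$, and the dual knot is $K_v$. All weights of $\Gamma$ are at most $-2$, and $e$ has weight $-1$. The graphs $\Gamma$ and $\Gamma\cup e$ are subgraphs of a resolution graph of a smooth point, so they are rational by (R1). Blowing down $e$ shows that $\Gamma_v$ is rational.

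The knot $K\subset S$ has L-space slopes $\infty$ and $r>0$. If $K$ is nontrivial, its L-space interval is therefore $[2g(K)-1,\infty]$ \cite{OSzRational, RR}. If $K$ is trivial, the interval consists of all nonzero slopes. In either case $r$ is an interior point, so the dual knot is Floer simple by (F1). By Theorem \ref{thm:main}, the dual knot is equivalent to $K_v$, after possibly reversing its orientation.

We obtain an orientation-preserving diffeomorphism between the exteriors of $K$ and $K_0$ that preserves the slope $r$. It also preserves the longitude, so it preserves the meridian. Hence it extends to a diffeomorphism $(S,K)\to(S^3,K_0)$.
\end{proof}

\end{document}
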